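\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\dist{\operatorname{dist}}

\title{\bf A short proof of the Local Extension Theorem\\ over quaternionic slice domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Function theory over quaternionic slice domains without axial symmetry rests on the Local Extension Theorem of Gentili and Stoppato. In its strong form, the theorem says that, around a suitable compact part of a half slice, a slice regular function agrees with a slice regular function defined on a symmetric slice domain. This note gives a short, self-contained proof of the strong form. Both domains required by the statement are given by one formula, and the only analytic tool is the identity theorem in one complex variable. Local representation, real analyticity, the structure of zero sets and extension along a whole half slice follow from the same construction.
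\end{abstract}


\section{Introduction}\label{sec:introduction}

Slice regular functions were introduced by Gentili and Struppa~\cite{advances} and, following~\cite{advancesrevised}, were long studied on symmetric slice domains. Dou and Ren~\cite{douren} then found a slice regular function on a slice domain that has no regular extension to the symmetric completion of that domain. Gentili and Stoppato showed that an extension nonetheless exists near each point~\cite[Theorem 3.2]{localrepresentation}. In~\cite[Theorem 11.4]{geometric} they replaced the point by a compact set. This strong Local Extension Theorem contains the pointwise one, on which the algebraic and topological results of~\cite{geometric} are built, and it leads to the Cauchy formula and the spherical Laurent expansions obtained there. Our purpose is to prove it more simply, with the same hypotheses and the same conclusion.

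The original proof has a geometric part and an analytic part. The first surrounds the compact set with balls whose radii are proportional to the distance of their centers from the real axis, and with further balls centered at its real points. A study of the angles between slices shows that the union is a slice domain~\cite[Lemma 3.1]{localrepresentation}. One then rotates a tilted slice of this union, controls the result by comparing distances, and applies the lemma again to get a smaller domain. The second part is the Extension Formula~\cite[Theorem 2.1]{localrepresentation}. It is proved by explicit computation off the real axis and, near the axis, by means of the Extension Lemma and the Representation Formula of~\cite{advancesrevised}.

Ghiloni and Stoppato~\cite{beyond} later proved a Semi-global Extension Theorem on the wider class of speared domains. They derive the Extension Formula from a Schwarz reflection principle, use it to build a family of stem functions indexed by pairs of imaginary units, and then reduce this family to one with a single index. Dou, Ren and Sabadini~\cite{dourensabadini} obtained an extension theorem, and a representation formula along paths, in a topology finer than the Euclidean one.

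The proof below takes place on one planar domain $G$. It is obtained by thickening the compact set \emph{above} the real axis only, except around its real interval, which is thickened on both sides. Rotating the upper part of $G$ through a spherical cap, or through the whole sphere of imaginary units, and adding a neighborhood of the interval gives the two required slice domains. There is no angle to estimate and no second shrinking. Since $G$ crosses the real axis, the classical identity theorem shows at once that the extension agrees with the given function and that it is regular at real points. Thus the Extension Formula, the Extension Lemma, the Representation Formula and the reflection principle are all dispensed with.

Several ingredients are borrowed. Interpolation between two slices comes from~\cite{advancesrevised}. The use of two nearby slices, and of a path leading to the real axis, comes from~\cite{localrepresentation,geometric}; propagation from the real axis along paths is also central to~\cite{douren,dourensabadini}. The pair $(a,b)$ in our proof is, in essence, a stem function in the sense of Ghiloni and Perotti~\cite{perotti}, a point of view applied to this problem in~\cite{beyond}. What this note contributes is the choice of domains and the direct argument that it permits.

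Section~\ref{sec:preliminaries} fixes the terminology and records two elementary facts. Section~\ref{sec:extension} contains the proof. Section~\ref{sec:applications}, on which the proof does not depend, recovers some known consequences from the construction.


\section{Preliminaries}\label{sec:preliminaries}

Let $\hh$ be the algebra of quaternions, let $\s:=\{J\in\hh:J^2=-1\}$ and let $\cc^+:=\{z\in\cc:\im z>0\}$. Each $J\in\s$ gives an isometric embedding
\[\phi_J:\cc\to\hh,\qquad \phi_J(x+iy):=x+yJ\,,\]
and $\phi_J(z)=\phi_{-J}(\bar z)$. The map $(z,J)\mapsto\phi_J(z)$ is a real analytic diffeomorphism from $\cc^+\times\s$ onto $\hh\setminus\rr$. For $X\subseteq\hh$ we write $X_J^+:=X\cap\phi_J(\cc^+)$, and for $A\subseteq\cc$ we write $A^*:=\{\bar z:z\in A\}$. A bar over a set denotes closure. A \emph{domain} is a nonempty connected open set, and a closed interval may reduce to a point.

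\begin{definition}
A function $g$ from an open subset of $\cc$ to $\hh$ is \emph{$J$-holomorphic} if it is $C^1$ and $(\partial_x+J\partial_y)g=0$. A function $f:\Omega\to\hh$ on an open set $\Omega\subseteq\hh$ is \emph{slice regular} if $f\circ\phi_J$ is $J$-holomorphic on $\phi_J^{-1}(\Omega)$ for every $J\in\s$.
\end{definition}

\begin{definition}
A \emph{slice domain} is an open set $\Omega\subseteq\hh$ that meets $\rr$ and has $\phi_J^{-1}(\Omega)$ connected for every $J\in\s$. A subset of $\hh$ is \emph{symmetric} if it is a union of sets $x+y\s$ with $x,y\in\rr$. The \emph{symmetric completion} of a set is the least symmetric set containing it.
\end{definition}

A slice domain is connected, because its slices are connected and share a real point. The next notion is taken from~\cite{geometric}.

\begin{definition}
An \emph{extension triplet} $\big(\widetilde f,N,\Lambda\big)$ for a slice regular function $f:\Omega\to\hh$ consists of a symmetric slice domain $N$ with $N\cap\rr\subset\Omega$, a slice domain $\Lambda\subseteq\Omega\cap N$, and a slice regular function $\widetilde f:N\to\hh$ equal to $f$ on $\Lambda$.
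\end{definition}

We will need one algebraic fact and one analytic fact.

\begin{lemma}\label{twounits}
For distinct $J_0,J_1\in\s$, the real linear map $(u,v)\mapsto(u+J_0v,u+J_1v)$ is a bijection of $\hh^2$. In particular, if $u+Jv=0$ for two values of $J\in\s$, then $u=v=0$.
\end{lemma}

\begin{proof}
On the kernel, $(J_0-J_1)v=0$. Hence $v=0$ and $u=0$.
\end{proof}

\begin{lemma}\label{identity}
Two $J$-holomorphic functions on a domain $A\subseteq\cc$ that agree on $A\cap\rr\neq\emptyset$ agree on $A$.
\end{lemma}

\begin{proof}
Letting $i$ act as left multiplication by $J$ identifies $\hh$ with $\cc^2$, and $J$-holomorphic functions with holomorphic maps. The classical identity theorem applies.
\end{proof}


\section{Local extension}\label{sec:extension}

This section first describes the domains and then proves the theorem. Let $K\subset\cc^+\cup\rr$ be a compact connected set such that $T:=K\cap\rr$ is a nonempty interval. Given $\varepsilon>0$, put
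\[E:=\{z\in\cc:\dist(z,T)<\varepsilon\},\quad D:=\{z\in\cc^+:\dist(z,K)<\varepsilon\},\quad G:=E\cup D\,.\]
Let $B:=\{q\in\hh:\dist(q,T)<\varepsilon\}$, so that $\phi_J^{-1}(B)=E$ for all $J\in\s$. For $V\subseteq\s$, put
\[W(V):=B\cup\bigcup_{J\in V}\phi_J(D)\,.\]

\begin{lemma}\label{domains}
The set $G$ is a domain containing $K$. If $V$ is open in $\s$, then $W(V)$ is a slice domain.
\end{lemma}

\begin{proof}
Clearly $G$ is open and contains the connected set $K$. A point of $E$ is joined to a nearest point of $T$ by a segment in $E$, and a point of $D$ is joined to a nearest point of $K$ by a segment in $D\cup K$. Thus $G$ is connected.

The set $W(V)$ contains $T$, and it is open because $B$ is open and $D\times V$ is open in $\cc^+\times\s$. For $I\in\s$, the set $\phi_I^{-1}(W(V))$ consists of $E$, together with $D$ if $I\in V$ and with $D^*$ if $-I\in V$. It is therefore one of $E$, $G$, $G^*$, $G\cup G^*$, all of which are connected.
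\end{proof}

We can now prove~\cite[Theorem 11.4]{geometric}.

\begin{theorem}[Local Extension]\label{main}
Let $\Omega$ be a slice domain, $f:\Omega\to\hh$ a slice regular function and $J_0\in\s$. Suppose that $\mathcal{C}\subset\hh$ is symmetric, compact and path-connected, that $\emptyset\neq\mathcal{C}_{J_0}^+\subset\Omega_{J_0}^+$, and that $\mathcal{C}\cap\rr$ is either empty or a closed interval contained in $\Omega$. Then $f$ has an extension triplet $\big(\widetilde f,N,\Lambda\big)$ such that, for some $\delta>0$,
\[\bigcup_{|J-J_0|\leq\delta}\overline{\mathcal{C}_J^+}\subset\Lambda\,.\]
In particular, $\widetilde f=f$ on a neighborhood of $\overline{\mathcal{C}_{J_0}^+}$.
\end{theorem}

\begin{proof}
\emph{The domains.} Let $K$ be the image of $\mathcal{C}$ under $q\mapsto\re q+i|\im q|$. It is compact and connected, with $\phi_{J_0}(K)\subset\Omega$ and $\overline{\mathcal{C}_J^+}\subseteq\phi_J(K)$ for all $J$. If $K$ misses $\rr$, add to it a path in the domain $\phi_{J_0}^{-1}(\Omega)$ from $K$ to $\rr$, stopped at its first real point. These properties persist, and in either case $T=K\cap\rr$ is now a nonempty interval.

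Choose $\varepsilon>0$ so that $\Omega$ contains the open $2\varepsilon$-neighborhood of $\phi_{J_0}(K)$, and form the sets above. In particular, $B\subseteq\Omega$. Choose $\delta>0$ with $2\delta|\im z|\leq\varepsilon$ on the bounded set $G$, and let
\[V:=\{J\in\s:|J-J_0|<2\delta\},\qquad\Lambda:=W(V),\qquad N:=W(\s)\,.\]
For $J\in V$ and $z\in G$ we have $\dist(z,K)<\varepsilon$ and $|\phi_J(z)-\phi_{J_0}(z)|\leq\varepsilon$, whence $\phi_J(G)\subseteq\Omega$. So $\Lambda\subseteq\Omega\cap N$. Both sets are slice domains by Lemma~\ref{domains}, $N$ is symmetric, and $N\cap\rr\subset B\subseteq\Omega$. Moreover, $\overline{\mathcal{C}_J^+}\subseteq\phi_J(G)\subseteq\Lambda$ for all $J\in V$.

\emph{The function.} Pick $J_1\in V\setminus\{J_0\}$. By Lemma~\ref{twounits}, there are $C^1$ functions $a,b:G\to\hh$ such that
\[g_J:=a+Jb\qquad(J\in\s)\]
equals $f\circ\phi_J$ for $J=J_0$ and for $J=J_1$. The expressions
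\begin{align}
(\partial_x+J\partial_y)g_J&=(\partial_xa-\partial_yb)+J(\partial_ya+\partial_xb)&&\text{on }G\,,\label{cr}\\
g_J-f&=(a-f)+Jb&&\text{on }G\cap\rr\label{real}
\end{align}
vanish for these two units, hence for all $J\in\s$ by the same lemma. Every $g_J$ is thus $J$-holomorphic and equal to $f$ on $G\cap\rr$. Lemma~\ref{identity} gives
\begin{equation}\label{agree}
g_J=f\circ\phi_J\quad\text{on $E$ for all $J\in\s$, and on $G$ for all $J\in V$.}
\end{equation}
Define $\widetilde f:N\to\hh$ by
\begin{equation}\label{definition}
\widetilde f(\phi_J(z)):=a(z)+Jb(z)\qquad(z\in G,\ \im z\geq0,\ J\in\s)\,.
\end{equation}
There is no ambiguity: a nonreal point determines $z$ and $J$, and at a real point $x$ the value is $f(x)$. By~\eqref{agree}, $\widetilde f=f$ on $\Lambda$, which contains $B$. Finally, for $J\in\s$, the function $\widetilde f\circ\phi_J$ equals $f\circ\phi_J$ on $E$, $g_J$ on $D$, and $z\mapsto g_{-J}(\bar z)$ on $D^*$. All three are $J$-holomorphic and these open sets cover $\phi_J^{-1}(N)$, so $\widetilde f$ is slice regular.
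\end{proof}

\begin{remark}
The connectedness of the slices of $\Omega$ served only to find a path from $K$ to $\rr$. The proof is therefore valid for every open set $\Omega$ such that the component of $\phi_{J_0}^{-1}(\Omega)$ containing $K$ meets $\rr$.
\end{remark}


\section{Applications of the construction}\label{sec:applications}

This section reads some known results off formula~\eqref{definition}, again without using the theory over symmetric domains. Throughout, $f$ is slice regular on a slice domain $\Omega$.

Let $p=\phi_{J_0}(z_0)\in\Omega$ with $\im z_0\geq0$. By \emph{the construction at $p$} we mean the previous proof, applied to the sphere $\mathcal{C}=\{\phi_J(z_0):J\in\s\}$ if $p\notin\rr$, and to a small closed ball centered at $p$ otherwise. It yields $p\in\Lambda$ and $z_0\in G$. Let $a_0,\ldots,a_3$ and $b_0,\ldots,b_3$ be the real components of $a$ and $b$. Since both brackets on the right of~\eqref{cr} vanish, each function $a_m+ib_m:G\to\cc$ is holomorphic.

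We start with the content of~\cite[Corollary 3.3 and Theorem 3.4]{localrepresentation}.

\begin{corollary}[Local Representation]\label{representation}
The function $f$ is real analytic. If $y>0$ and $C$ is a connected component of $(x+y\s)\cap\Omega$, then there are $u,v\in\hh$ such that $f(x+yJ)=u+Jv$ whenever $x+yJ\in C$.
\end{corollary}

\begin{proof}
By~\eqref{definition}, such $u,v$ exist near each point of $C$. By Lemma~\ref{twounits} they are unique, hence locally constant, hence constant on $C$. Formula~\eqref{definition} also shows that $f$ is real analytic off $\rr$. On a ball in $\Omega$ centered at $x_0\in\rr$, Taylor expansion in each slice gives $f(q)=\sum_n(q-x_0)^nc_n$, where the $c_n$ are the Taylor coefficients of the restriction of $f$ to $\rr$ and so do not depend on the slice. As $|c_n|$ grows at most geometrically, this series expands near $x_0$ into an absolutely convergent power series in four real variables.
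\end{proof}

Next comes the description of zero sets in~\cite[Section 5]{geometric}.

\begin{corollary}
Assume $f\not\equiv0$ and let $C$ be a connected component of $(x+y\s)\cap\Omega$. Then $f$ either vanishes identically on $C$ or has at most one zero there. The zeros of $f$ outside $C$ do not accumulate at any point of $C$.
\end{corollary}

\begin{proof}
The first claim is trivial if $y=0$ and otherwise follows from Corollary~\ref{representation} and Lemma~\ref{twounits}. For the second, perform the construction at $p\in C$ and consider the holomorphic function
\[h:=\sum_{m=0}^3(a_m+ib_m)^2=|a|^2-|b|^2+2i\re(a\bar b)\]
on $G$. By~\eqref{real}, $h=|f|^2$ on $G\cap\rr$. Hence $h\not\equiv0$, since otherwise $f$ would vanish on every slice by the identity theorem. If $\phi_J(z)\in\Lambda$, with $\im z\geq0$, is a zero of $f$, then $a(z)=-Jb(z)$ and so $h(z)=0$. The zeros of $h$ being isolated, all zeros of $f$ close enough to $p$ lie on $x+y\s$. Since $C$ is open in $x+y\s$, the claim follows.
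\end{proof}

We close by passing from compact sets to a whole half slice, a phenomenon established in~\cite[Theorem 4.11]{beyond}.

\begin{corollary}[Semi-global Extension]
Fix $J_0\in\s$ and let $X:=\Omega_{J_0}^+\cup(\Omega\cap\rr)$. There is a slice regular function on the symmetric completion of $X$ that equals $f$ on a neighborhood of $X$ in $\hh$.
\end{corollary}

\begin{proof}
Perform the construction at every $p\in X$, always with the unit $J_0$, to get triplets $\big(\widetilde f_p,N_p,\Lambda_p\big)$ and caps $V_p\ni J_0$. The union of the open sets $N_p$ is the symmetric completion of $X$. Two functions $\widetilde f_p,\widetilde f_{p'}$ both equal $f$ at the real points of $N_p\cap N_{p'}$. On a sphere $x+y\s\subset N_p\cap N_{p'}$ with $y>0$, their difference has the form $u+Jv$ and vanishes for $J\in V_p\cap V_{p'}$, hence everywhere by Lemma~\ref{twounits}. The functions $\widetilde f_p$ therefore glue to a slice regular function, which equals $f$ on $\bigcup_p\Lambda_p\supseteq X$.
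\end{proof}


\begin{thebibliography}{9}

\bibitem{advancesrevised}
F.~Colombo, G.~Gentili, I.~Sabadini, and D.~Struppa.
\newblock Extension results for slice regular functions of a quaternionic variable.
\newblock {\em Adv. Math.}, 222(5):1793--1808, 2009.

\bibitem{douren}
X.~Dou and G.~Ren.
\newblock Riemann slice-domains over quaternions I.
\newblock arXiv:1808.06994, 2018.

\bibitem{dourensabadini}
X.~Dou, G.~Ren, and I.~Sabadini.
\newblock Extension theorem and representation formula in non-axially-symmetric domains for slice regular functions.
\newblock {\em J. Eur. Math. Soc.}, 25:3665--3694, 2023.

\bibitem{geometric}
G.~Gentili and C.~Stoppato.
\newblock Geometric function theory over quaternionic slice domains.
\newblock arXiv:2008.06373, 2020.

\bibitem{localrepresentation}
G.~Gentili and C.~Stoppato.
\newblock A local representation formula for quaternionic slice regular functions.
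\newblock {\em Proc. Amer. Math. Soc.}, 149:2025--2034, 2021.

\bibitem{advances}
G.~Gentili and D.~C. Struppa.
\newblock A new theory of regular functions of a quaternionic variable.
\newblock {\em Adv. Math.}, 216(1):279--301, 2007.

\bibitem{perotti}
R.~Ghiloni and A.~Perotti.
\newblock Slice regular functions on real alternative algebras.
\newblock {\em Adv. Math.}, 226(2):1662--1691, 2011.

\bibitem{beyond}
R.~Ghiloni and C.~Stoppato.
\newblock Quaternionic slice regularity beyond slice domains.
\newblock {\em Math. Z.}, doi:10.1007/s00209-024-03434-7, 2024. arXiv:2312.13982.

\end{thebibliography}

\end{document}
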